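\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\conv}{conv}
\newcommand{\E}{\mathsf E}
\newcommand{\Prob}{\mathsf P}
\newcommand{\sF}{\mathscr F}
\newcommand{\sH}{\mathscr H}

\begin{document}
\title[Lower bounds of martingale densities: a short proof]{A short proof of Rokhlin's criteria for lower bounds of martingale measure densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rokhlin characterized the finite discrete-time markets that admit a martingale measure whose density dominates a multiple of a given random variable. His criteria cover the one-period model with prices in $L^p$, $p\in[1,\infty]$, and the $N$-period model with bounded prices. We derive both from the Hahn-Banach extension theorem, without measurable selection theorems or weak topologies. The main observation is that, by Dini's theorem, the worst conditional loss of every portfolio is bounded by a constant times the conditional $L^r$-norm of its loss, with a finite random exponent $r$. The proof also gives the sharp constant in the lower bound.
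\end{abstract}

\maketitle

\section*{Introduction}
We work on a probability space $(\Omega,\sF,\Prob)$ with a filtration $(\sF_n)_{n=0}^N$, $\sF_N=\sF$. The discounted prices of $d$ stocks form an adapted process $S=(S_n)_{n=0}^N$ in $\mathbb R^d$. A predictable strategy $\gamma$ earns
\[
G_n^\gamma=\sum_{k=1}^n(\gamma_k,\Delta S_k),\qquad \Delta S_k=S_k-S_{k-1},
\]
where $(\cdot,\cdot)$ is the scalar product. The \emph{No Arbitrage (NA)} condition says that $G_N^\gamma\ge0$ a.s.\ is possible only if $G_N^\gamma=0$ a.s. A \emph{martingale measure} is a probability under which $S$ is a martingale. Write $\varkappa_n(\omega)$ for the support of the regular conditional distribution of $\Delta S_{n+1}$ given $\sF_n$, and $\ri$, $\conv$ for relative interior and convex hull. The background is the following result \cite{DMW90}, \cite[ch.~V, \S2e]{Shi98}.

\begin{theorem}[Dalang-Morton-Willinger]\label{DMW}
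These assertions are equivalent:
\begin{itemize}
\item[(i)] NA holds;
\item[(ii)] some martingale measure equivalent to $\Prob$ has a bounded density;
\item[(iii)] $0\in\ri(\conv\varkappa_n)$ a.s.\ for $n=0,\dots,N-1$.
\end{itemize}
\end{theorem}

Whether the density can also be bounded from below was asked in \cite[Remark 7.5]{RS05} and \cite[Remark 6.5.2]{DS06}. This can fail even for bounded $S$ \cite{DS06}. In a general form of the question, one is given a subspace $K\subset L^p$ of gains and $f\in L^q_+$, $1/p+1/q=1$, and one seeks $g$ with
\begin{equation}\label{dual}
g\in L^q,\qquad g\ge f,\qquad \E(gX)=0\ \text{ for all }X\in K.
\end{equation}
With $X^-=\max\{-X,0\}$, a necessary condition is
\begin{equation}\label{primal}
\sup\{\E(fX):X\in K,\ \|X^-\|_p\le1\}<\infty.
\end{equation}
Rokhlin and Schachermayer \cite{RSch06} showed that, in the absence of arbitrage, it is sufficient for $p<\infty$; see also \cite{Lei08}, and \cite{BPR15} for $p=1$, $f=1$. For $p=\infty$ it yields in general only a finitely additive $g$. To get $g\in L^1$, they replace the unit ball in \eqref{primal} by a Mackey neighbourhood of zero.

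Rokhlin \cite{Rok10} then proved that \eqref{dual} and \eqref{primal} are equivalent for $p=\infty$ too, when there are finitely many stocks and dates. He also expressed both conditions through the conditional distributions of the increments. These results are Theorems 1.3 and 4.1 of \cite{Rok10}, and Theorems \ref{one} and \ref{many} below. His proof uses measurable set-valued mappings and the measurable maximum theorem throughout. For $p<\infty$ it adds weak$^*$ separation and the bipolar theorem, as does the companion paper \cite{Rok08} for $p=1$. For $p=\infty$ it solves a moment problem for each $\omega$ by Fenchel-Moreau duality, encodes the solutions by a universal Borel function from \cite{EST04}, and assembles them by Aumann's selection theorem. We know of no other proof of these criteria.

The purpose of this note is to prove both theorems without these tools. We bound the expected gain on $K$ by a sublinear functional of the loss, extend it by the Hahn-Banach theorem, and read off $g-f$ from the extension. For $p=\infty$ the obvious majorant, a multiple of $\|X^-\|_\infty$, does not force the extension to be countably additive. Lemma \ref{dini} replaces it by one that does.

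The criteria and the objects $\psi_p$, $T_p$, $\beta_n$ are Rokhlin's. Our proofs of the easy implications, and the passage from one period to $N$ periods, are shortened forms of his arguments. That continuity along monotone sequences makes dominated functionals countably additive is a standard device in the theory of risk measures \cite[ch.~4]{FS11}, \cite{CKT15}. The new ingredient is the majorant with a random exponent in Section 3, which in effect exhibits the Mackey neighbourhood required in \cite{RSch06}. No result of \cite{Rok10} or \cite{RSch06} is used. From Theorem \ref{DMW} we need only the easy implication (i) $\Longrightarrow$ (iii), and Remark \ref{NA} recalls its proof. Two examples close the paper.

\section{One-period model}
Let $\sH\subset\sF$ be a $\sigma$-algebra and let $\xi$ be a random vector in $\mathbb R^d$; in the market model $\sH=\sF_0$ and $\xi=\Delta S_1$. Let $\Prob_\xi(\omega,dx)$ be the regular conditional distribution of $\xi$ given $\sH$, let $\varkappa(\omega)$ be its support, and let $D(\omega)$ be the linear span of $\varkappa(\omega)$. We usually suppress $\omega$. In Sections 1--3 we assume that $p\in[1,\infty]$, $1/p+1/q=1$ and
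\begin{equation}\label{standing}
\xi\in L^p(\sF,\mathbb R^d),\qquad f\in L^q_+(\sF),\qquad 0\in\ri(\conv\varkappa)\ \text{ a.s.}
\end{equation}
The symbol $L^\infty(\sH,F)$ stands for the bounded $\sH$-measurable vectors that lie a.s.\ in the random set $F$. For $A\subset\mathbb R^d$ put
\[
s(x|A)=\sup_{y\in A}(x,y),\qquad \mu(x|A)=\inf\{\lambda>0:x\in\lambda A\}.
\]
The size of the loss of a portfolio $h\in\mathbb R^d$ is measured by
\[
\psi_r(h)=\Bigl(\int[(h,x)^-]^r\,\Prob_\xi(dx)\Bigr)^{1/r},\quad r\in[1,\infty);\qquad \psi_\infty(h)=s(-h|\varkappa).
\]
Since $0\in\conv\varkappa$, we have $\psi_\infty(h)=\sup_{x\in\varkappa}(h,x)^-$, which is the $L^\infty(\Prob_\xi)$-norm of $(h,\cdot)^-$. Hence $\psi_r\uparrow\psi_\infty$ as $r\uparrow\infty$. For an $\sH$-measurable vector $\gamma$ all the variables $\psi_r(\gamma)$ are thus $\sH$-measurable, and a.s.
\begin{equation}\label{disint}
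\E\bigl([(\gamma,\xi)^-]^r\big|\sH\bigr)=\psi_r(\gamma)^r\quad(r<\infty),\qquad (\gamma,\xi)^-\le\psi_\infty(\gamma).
\end{equation}
Finally, set
\[
a=\E(f\xi|\sH),\qquad T_p=\{h\in D:\psi_p(h)\le1\},\qquad \nu=s(a|T_p).
\]

The orthogonal projection $\Pi$ onto $D$ is $\sH$-measurable. Indeed, the symmetric matrix $M=\int xx^{\top}(1+|x|^2)^{-1}\Prob_\xi(dx)\ge0$ has kernel $D^\perp$, so $\Pi=\lim_kM(M+k^{-1}\mathrm{Id})^{-1}$. As $\Prob_\xi(D)=1$, we have $\Pi\xi=\xi$ and therefore $\Pi a=a$ a.s. So replacing $h$ by $\Pi h$ changes none of $(h,\xi)$, $(h,a)$, $\psi_r(h)$.

For almost every $\omega$ and all $r\le p$, the function $\psi_r$ is finite and sublinear, hence continuous. It is also \emph{strictly positive on $D\setminus\{0\}$}. For if $\psi_r(h)=0$, then $(h,\cdot)\ge0$ on $\varkappa$, and $0\in\ri(\conv\varkappa)$ forces $h\perp D$.

\begin{lemma}\label{basic}
{\rm(a)} Almost surely, $\nu<\infty$ and $(h,a)\le\nu\psi_p(h)$ for all $h\in\mathbb R^d$.

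{\rm(b)} There are $h_k\in L^\infty(\sH,T_p)$ with $0\le(h_k,a)\uparrow\nu$ a.s. In particular, $\nu$ has an $\sH$-measurable version.

{\rm(c)} If $p=\infty$, then $\nu=\mu(-a|\conv\varkappa)$ a.s.
\end{lemma}

\begin{proof}
By the properties just listed, $T_p$ is a compact convex neighbourhood of zero in $D$.

(a) Compactness gives $\nu<\infty$. We may assume $h\in D\setminus\{0\}$, and then $h/\psi_p(h)\in T_p$.

(b) Enumerate $\mathbb Q^d$ as $y_1=0,y_2,\dots$ and put $u_j=I_{\{\psi_p(y_j)\le1\}}\Pi y_j$. Each $u_j$ is bounded and $\sH$-measurable, and together they are dense in $T_p$. Let $h_k$ be the first of $u_1,\dots,u_k$ at which $(\cdot,a)$ is largest.

(c) For $\lambda>0$, the bound $\nu\le\lambda$ means that $(-h,-a)\le s(-h|\lambda\conv\varkappa)$ for all $h$. Since $\conv\varkappa$ is compact and convex, this says that $-a\in\lambda\conv\varkappa$.
\end{proof}

We can now state the first criterion.

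\begin{theorem}[Rokhlin]\label{one}
Assume \eqref{standing} and let $K=\{(\gamma,\xi):\gamma\in L^\infty(\sH,D)\}$. These assertions are equivalent:
\begin{itemize}
\item[(i)] $v_p:=\sup\{\E(fX):X\in K,\ \|X^-\|_p\le1\}<\infty$;
\item[(ii)] some $g\in L^q(\sF)$ satisfies $g\ge f$ and $\E(g\xi|\sH)=0$;
\item[(iii)] $s(a|T_p)\in L^q(\sH)$.
\end{itemize}
When they hold, $v_p=\|s(a|T_p)\|_q=\inf\|g-f\|_q$, the infimum being over all $g$ in {\rm(ii)}.
\end{theorem}

\begin{remark}\label{annih}
Because $(\gamma,\xi)=(\Pi\gamma,\xi)$, the space $K$ contains $I_A\xi^i$ for all $A\in\sH$ and $i\le d$. Hence, for $g\in L^q$, the equality $\E(g\xi|\sH)=0$ holds if and only if $\E(gX)=0$ for all $X\in K$.
\end{remark}

\section{Proof of Theorem \ref{one} for $p\in[1,\infty)$}
The first two implications are proved for all $p\in[1,\infty]$.

(ii) $\Longrightarrow$ (i). For $X\in K$ we have $\E(fX)=-\E((g-f)X)\le\|g-f\|_q\|X^-\|_p$. Thus $v_p\le\|g-f\|_q$.

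(i) $\Longrightarrow$ (iii). Take $w\in L^\infty_+(\sH)$ with $\|w\|_p\le1$, and $h_k$ from Lemma \ref{basic}(b). By \eqref{disint}, the gain $X=(wh_k,\xi)\in K$ has $\|X^-\|_p\le1$. So $\E[w(h_k,a)]=\E(fX)\le v_p$, and $\E(w\nu)\le v_p$ by monotone convergence. The supremum over $w$ gives $\|\nu\|_q\le v_p$.

(iii) $\Longrightarrow$ (ii) for $p<\infty$. If $X=(\gamma,\xi)\in K$, then by Lemma \ref{basic}(a), H\"older's inequality and \eqref{disint},
\[
\E(fX)=\E(\gamma,a)\le\E[\nu\psi_p(\gamma)]\le\|\nu\|_q\|X^-\|_p.
\]
The last expression is a sublinear function of $X\in L^p$. By the Hahn-Banach theorem, $X\mapsto\E(fX)$ extends from $K$ to a linear functional $\Lambda$ on $L^p$ with $\Lambda(X)\le\|\nu\|_q\|X^-\|_p$. This functional is non-positive on $L^p_+$ and has norm at most $\|\nu\|_q$. Therefore $\Lambda(X)=-\E(\eta X)$ with $\eta\in L^q_+$ and $\|\eta\|_q\le\|\nu\|_q$. The variable $g=f+\eta$ annihilates $K$, so it satisfies (ii) by Remark \ref{annih}.

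The three norm estimates together give the last assertion of the theorem. \qed

\section{Proof of Theorem \ref{one} for $p=\infty$}
Only (iii) $\Longrightarrow$ (ii) remains. We repeat the preceding argument with a finite exponent that depends on $\omega$. Throughout this section $p=\infty$ and $\theta>1$ is a constant.

\begin{lemma}\label{dini}
There is an $\sH$-measurable $r:\Omega\to\{1,2,\dots\}$ such that, almost surely,
\[
\psi_\infty(h)\le\theta\psi_r(h)\quad\text{for all }h\in\mathbb R^d.
\]
\end{lemma}

\begin{proof}
Fix $\omega$ outside a null set. On the unit sphere of $D$, which is compact, the continuous functions $\psi_k/\psi_\infty$ increase to $1$. By Dini's theorem one of them is at least $1/\theta$ on the whole sphere. For this $k$, homogeneity and invariance under $\Pi$ give $\psi_\infty\le\theta\psi_k$ on $\mathbb R^d$.

Let $r$ be the least $k$ with $\psi_\infty\le\theta\psi_k$ on $\mathbb Q^d$, and let $r=1$ if there is none. Then $r$ is $\sH$-measurable, and the inequality extends to $\mathbb R^d$ by continuity.
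\end{proof}

\begin{lemma}\label{step}
If $\E\nu<\infty$, then there is $\eta\in L^1_+(\sF)$ with
\[
\E((f+\eta)\xi|\sH)=0,\qquad \E(\eta|\sH)\le\theta\nu.
\]
\end{lemma}

\begin{proof}
With $r$ from Lemma \ref{dini}, define
\[
\rho(X)=\theta\,\E\Bigl[\nu\,\bigl(\E[(X^-)^r|\sH]\bigr)^{1/r}\Bigr],\qquad X\in L^\infty(\sF).
\]
Then $0\le\rho(X)\le\theta\|\nu\|_1\|X^-\|_\infty$. The conditional Minkowski inequality, applied on each set $\{r=k\}\in\sH$, shows that $\rho$ is sublinear. For $X=(\gamma,\xi)\in K$, Lemmas \ref{basic}(a), \ref{dini} and formula \eqref{disint} give
\[
\E(fX)=\E(\gamma,a)\le\E[\nu\psi_\infty(\gamma)]\le\theta\,\E[\nu\psi_r(\gamma)]=\rho(X).
\]
By the Hahn-Banach theorem, $X\mapsto\E(fX)$ extends from $K$ to a linear functional $\Lambda\le\rho$ on $L^\infty$. This functional is norm continuous. The set function $m(A)=-\Lambda(I_A)$ is additive and vanishes on null sets. From $\Lambda(\pm I_A)\le\rho(\pm I_A)$ we get
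\begin{equation}\label{key}
0\le m(A)\le\theta\,\E\bigl[\nu\,\Prob(A|\sH)^{1/r}\bigr],\qquad A\in\sF.
\end{equation}

If $A_j\downarrow\varnothing$, then $\Prob(A_j|\sH)^{1/r}\downarrow0$ a.s., because $r$ is finite. So $m(A_j)\to0$ by dominated convergence. Thus $m$ is countably additive and has a density $\eta\in L^1_+$. Simple functions are dense in $L^\infty$, so $\Lambda(X)=-\E(\eta X)$ for all $X\in L^\infty$. Hence $f+\eta$ annihilates $K$, which is the first assertion by Remark \ref{annih}. For $A\in\sH$, \eqref{key} reads $\E(\eta I_A)\le\theta\,\E(\nu I_A)$, which is the second.
\end{proof}

Under (iii), the variable $g=f+\eta$ satisfies (ii), and $\|g-f\|_1\le\theta\|\nu\|_1$. Since $\theta>1$ is arbitrary, Theorem \ref{one} is proved. \qed

\section{$N$-period model}
We return to the market of the Introduction and write $D_n$ for the linear span of $\varkappa_n$.

\begin{theorem}[Rokhlin]\label{many}
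Let $S$ be bounded and satisfy NA, and let $f\in L^1(\sF)$ be a.s.\ strictly positive. Let $K$ consist of the gains $G_N^\gamma$ with $\gamma_n\in L^\infty(\sF_{n-1},D_{n-1})$, $n=1,\dots,N$. These assertions are equivalent:
\begin{itemize}
\item[(i)] $v:=\sup\{\E(fX):X\in K,\ \|X^-\|_\infty\le1\}<\infty$;
\item[(ii)] there are a constant $c>0$ and a martingale measure $\mathsf Q$, equivalent to $\Prob$, with $d\mathsf Q/d\Prob\ge cf$;
\item[(iii)] the backward recursion $\beta_N=f$,
\[
\beta_n=\E(\beta_{n+1}|\sF_n)+\mu(-a_n|\conv\varkappa_n),\qquad a_n=\E(\beta_{n+1}\Delta S_{n+1}|\sF_n),
\]
produces integrable variables $\beta_N,\dots,\beta_0$.
\end{itemize}
When they hold, $\E\beta_0=\E f+v$, and the supremum of the constants $c$ in {\rm(ii)} is $1/\E\beta_0$.
\end{theorem}

\begin{proof}
By NA, $0\in\ri(\conv\varkappa_n)$ a.s. So whenever $\beta_{n+1}$ is integrable, Sections 1 and 3 apply with $p=\infty$ and with $(\sF_n,\sF_{n+1},\Delta S_{n+1},\beta_{n+1})$ in place of $(\sH,\sF,\xi,f)$. By Lemma \ref{basic}(c), the role of $\nu$ is played by $\nu_n=\mu(-a_n|\conv\varkappa_n)$.

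(ii) $\Longrightarrow$ (i). If $X\in K$ and $X\ge-1$, then $c\,\E[f(1+X)]\le\E_{\mathsf Q}(1+X)=1$. Hence $\E f+v\le1/c$.

(i) $\Longrightarrow$ (iii). Let $\mathscr W_n$ be the set of non-negative variables of the form $1+G_n^\gamma$, with $\gamma$ as in the definition of $K$. They are bounded, and $1\in\mathscr W_n$. We show by backward induction that
\begin{equation}\label{ind}
\E(\beta_nW)\le\E f+v\quad\text{for all }W\in\mathscr W_n.
\end{equation}
For $n=N$ this follows from the definition of $v$. Suppose it holds for $n+1$. Then $\beta_{n+1}$ is integrable, so $\beta_n$ is defined and Lemma \ref{basic}(b) supplies vectors $h_k$. If $W\in\mathscr W_n$, then holding $Wh_k$ over the next period gives the wealth $W(1+(h_k,\Delta S_{n+1}))$. It is non-negative by \eqref{disint}, so it lies in $\mathscr W_{n+1}$. Therefore
\[
\E f+v\ge\E\bigl[W\bigl(\E(\beta_{n+1}|\sF_n)+(h_k,a_n)\bigr)\bigr]\uparrow\E(W\beta_n),\qquad k\to\infty.
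\]
This proves \eqref{ind}, and $W=1$ gives (iii).

(iii) $\Longrightarrow$ (ii). All the $\beta_n$ are strictly positive, and $\nu_n\le\beta_n$ is integrable. Fix $\theta>1$. Lemma \ref{step} gives $g_{n+1}\in L^1(\sF_{n+1})$ with
\[
g_{n+1}\ge\beta_{n+1},\qquad \E(g_{n+1}\Delta S_{n+1}|\sF_n)=0,\qquad \E(g_{n+1}|\sF_n)\le\theta\beta_n.
\]
Put
\[
Z_0=\beta_0,\qquad Z_{n+1}=Z_n\,\frac{g_{n+1}}{\E(g_{n+1}|\sF_n)}.
\]
Then $Z$ is a strictly positive martingale, and $\E(Z_{n+1}\Delta S_{n+1}|\sF_n)=0$. So $Z_N/\E\beta_0$ is the density of an equivalent martingale measure. Moreover,
\[
Z_N\ge\beta_0\prod_{n=0}^{N-1}\frac{\beta_{n+1}}{\theta\beta_n}=\theta^{-N}f,
\]
so (ii) holds with $c=\theta^{-N}/\E\beta_0$.

We have shown that $\E\beta_0\le\E f+v\le1/c$ for every $c$ in (ii). Letting $\theta\downarrow1$ gives the last assertion.
\end{proof}

\begin{remark}\label{NA}
For completeness we recall why NA gives $0\in\ri(\conv\varkappa_n)$. Take $\xi=\Delta S_{n+1}$, $\sH=\sF_n$, and let $C(\omega)$ be the zero set of the continuous function
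\[
h\mapsto\psi_1(h)+|h-\Pi h|+\bigl||h|-1\bigr|.
\]
A closed cube meets $C$ if and only if the infimum of this function over its rational points is zero, and this event is in $\sH$. On $\{C\neq\varnothing\}$, bisect $[-1,1]^d$ repeatedly, always keeping the first subcube that meets $C$. The cubes shrink to an $\sH$-measurable point $\gamma\in C$. Put $\gamma=0$ elsewhere. Since $\psi_1(\gamma)=0$, we have $(\gamma,\xi)\ge0$ a.s., and NA gives $(\gamma,\xi)=0$ a.s. Thus $\gamma\perp D$, while $\gamma\in D$. So $\gamma=0$, that is, $C=\varnothing$ a.s. By separation in $D$, the origin is then interior to $\conv\varkappa_n$ in $D$.
\end{remark}

\section{Examples}
The first example shows that the exponent in Lemma \ref{dini} must be allowed to be unbounded. The second shows that the factor $\theta$ in Lemma \ref{step} cannot be dropped.

\medskip
{\bf Example 5.1.} Let $\sH$ be generated by a partition $(A_j)_{j\ge1}$ with $\Prob(A_j)=1/(j(j+1))$. Given $A_j$, let $\xi=-1$ with probability $2^{-j}$ and $\xi=1$ otherwise. On $A_j$ we have $\psi_\infty(1)=1$ and $\psi_k(1)=2^{-j/k}$, so necessarily $r\ge j/\log_2\theta$ there. For $f=1$ we find on $A_j$
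\[
a=1-2^{1-j},\qquad s(a|T_\infty)=a,\qquad s(a|T_p)=2^{j/p}a\quad(p<\infty).
\]
By Theorem \ref{one}, a variable $g\ge1$ with $\E(g\xi|\sH)=0$ exists in $L^1$, but in no $L^q$ with $q>1$.

\medskip
{\bf Example 5.2.} Let $N=1$, let $\sF_0$ be trivial, let $f=1$, and let $\xi=\Delta S_1$ be uniform on $[-1,2]$. Then $a_0=\nu_0=1/2$ and $\beta_0=3/2$. A martingale density $z\ge2/3$ would satisfy
\[
\E[(z-2/3)(1+\xi)]=1-\tfrac23\cdot\tfrac32=0.
\]
This forces $z=2/3$ a.s., contrary to $\E z=1$. So the supremum of the constants $c$ in Theorem \ref{many} need not be attained, and Lemma \ref{step} is false for $\theta=1$.

\end{document}
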